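\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{mainthm}{Theorem \ref{main}}

\newcommand{\K}{\mathbf{K}}
\newcommand{\gS}{\operatorname{gS}}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gtp}{\mathbf{gtp}}
\newcommand{\cof}{\operatorname{cf}}
\newcommand{\lek}{\leq_{\K}}
\newcommand{\leu}{\leq_{\K}^{u}}
\newcommand{\Klong}{\K_{(\lambda,\geq\kappa)}}
\newcommand{\dnf}{\mathord{\downarrow}}
\newcommand{\rest}{\upharpoonright}

\title{Long limit models are isomorphic: a proof without towers}
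\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Beard's uniqueness theorem for limit models of high cofinality in abstract elementary classes (AECs).

\begin{mainthm}
Let $\K$ be an AEC, stable in $\lambda\geq\LS(\K)$ and with amalgamation in $\K_\lambda$, and let $\kappa\leq\theta\leq\lambda$ be regular. Assume the $(\lambda,\geq\kappa)$-limit models carry an independence relation with weak uniqueness, weak extension, universal continuity*, $(\geq\kappa)$-local character, and $(\lambda,\theta)$-weak non-forking amalgamation. Then any two $(\lambda,\geq\kappa)$-limit models over $M$ are isomorphic over $M$. If $\K_\lambda$ has joint embedding, any two $(\lambda,\geq\kappa)$-limit models are isomorphic.
\end{mainthm}

The theory of towers is replaced by one recursion, a discontinuous version of Shelah's rectangle of models for good frames. By a separate argument, we also show that weak non-forking amalgamation follows from the other hypotheses.
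\end{abstract}

\maketitle

\section{Introduction}

In the local study of an AEC at a cardinal $\lambda$, limit models take the place of saturated models. A \emph{$(\lambda,\delta)$-limit model over $M$} is the union of a chain of length $\delta$ of models of size $\lambda$, beginning at $M$, in which each model is universal over the earlier ones. A back and forth argument shows that it depends only on $M$ and $\cof(\delta)$. The difficult question is when two different cofinalities give the same model.

Shelah proved that they always do in a good $\lambda$-frame \cite[Lemma II.4.8]{She09}. Work on towers, begun in \cite{SV99} and continued in \cite{Van06,GVV16,Van16}, gave the same conclusion for $\lambda$-superstable AECs with $\lambda$-symmetry. In a strictly stable class one can only expect uniqueness for \emph{long} limit models, those whose cofinality is at least a local character cardinal $\kappa$. Boney and VanDieren obtained this from assumptions on $\lambda$-non-splitting \cite[Theorem 1.2]{BV}. Beard and Mazari-Armida obtained it from an abstract independence relation with full uniqueness and extension \cite[Theorem 3.1]{BM25}. The main theorem of \cite{Bea25}, which is Theorem \ref{main} below, contains both results.

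All three proofs of uniqueness for long limit models build a chain of towers. They use \emph{full} towers to make the last tower universal, and \emph{reduced} towers to make it continuous at the top. Under the weak hypotheses of \cite{Bea25} the tower ordering is not known to be transitive, so that paper also needs brilliant chains, reduced chains, and several extension theorems for them.

Our aim is to prove Theorem \ref{main}, with its original hypotheses, without any of these notions. We build a rectangular array of models $M_{i,j}$, one model at a time, each by a single amalgamation. The columns show that the union is a $(\lambda,\delta_1)$-limit model, and by the same argument the rows show that it is a $(\lambda,\delta_2)$-limit model. Apart from the basics of AECs, we quote only two classical facts about limit models (Facts \ref{exist} and \ref{samecof}), neither of which involves independence.

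The rectangle, with types realised independently along both rows and columns, is Shelah's idea \cite[\S II.4]{She09}. Boney gives a detailed account in \cite[\S 9]{Bon14} and suggests a variant for long chains, although a footnote in \cite[\S 2]{BV} withdraws the claim that continuity for long chains is enough. Matrices of models also appear in \cite{Bea26}, which uses uniqueness of long limit models as an input. Our practice of attaching a fixed base to each type comes from the strong types of \cite{SV99}.

Shelah's array is continuous. In the present setting it would therefore pass through short limit models, on which the independence relation need not be defined. What we add is the observation that continuity of the array can be given up entirely. We take a fresh $(\lambda,\theta)$-limit model at \emph{every} position. Two types have to be preserved at once only when both coordinates are successors, and there we amalgamate over one of these $(\lambda,\theta)$-limit models, so weak non-forking amalgamation applies. At any other position at most one type has to be preserved, and universal continuity* is enough for that.

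Section \ref{prelim} contains the definitions, and Section \ref{mainsec} proves the theorem. The rest of the paper is not needed for that proof. Section \ref{symsec} shows that the non-forking amalgamation hypothesis is redundant, which we have not found in the literature. Section \ref{appsec} draws consequences, including uniqueness of limit models from $\lambda$-superstability alone.

\section{Preliminaries}\label{prelim}

For background on AECs, see \cite{Bal09}.

\subsection{Notation}

Throughout, $\K$ is an AEC which is stable in $\lambda\geq\LS(\K)$, $\K_\lambda$ has the amalgamation property (AP), and $\kappa\leq\lambda$ is an infinite regular cardinal. We do not assume joint embedding (JEP) or that there are no maximal models, and increasing chains need not be strictly increasing. Sums and products of ordinals are ordinal operations.

For $M\in\K_\lambda$, $\gS(M)$ is the set of Galois types of singletons over $M$. By AP, $\gtp(a_1/M,N_1)=\gtp(a_2/M,N_2)$ for $N_1,N_2\in\K_\lambda$ exactly when some amalgam of $N_1$ and $N_2$ over $M$ identifies $a_1$ with $a_2$. The same holds for types of pairs. A type in a larger ambient model is computed in any $\lek$-submodel of size $\lambda$ containing the relevant data. We omit the ambient model when it is clear. Recall also that every directed system of $\K$-embeddings has a colimit in $\K$, which is the union of the images of its models.

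\subsection{Limit models}

\begin{definition}
Let $M\lek N$ be in $\K_\lambda$, and let $\delta<\lambda^+$ be a limit ordinal.
\begin{enumerate}
\item $N$ is \emph{universal over $M$}, written $M\leu N$, if every extension of $M$ in $\K_\lambda$ $\K$-embeds into $N$ over $M$.
\item $N$ is a \emph{$(\lambda,\delta)$-limit model over $M$} if it is the union of a $\leu$-increasing chain $\langle M_i:i<\delta\rangle$ with $M_0=M$.
\item A model is a \emph{$(\lambda,\geq\kappa)$-limit model}, or just \emph{long}, if it is a $(\lambda,\delta)$-limit model over some model, for some $\delta$ with $\cof(\delta)\geq\kappa$. The class of long models is $\Klong$.
\end{enumerate}
\end{definition}

By AP, $M\lek M'\leu N'\lek N$ in $\K_\lambda$ implies $M\leu N$. In particular, a $(\lambda,\delta)$-limit model over $M'$ is also one over $M$.

\begin{fact}[{\cite[II.1.16]{She09}, \cite[2.9, 2.12]{GV06}}]\label{exist}
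If $\langle M_i:i<\lambda\rangle$ is increasing in $\K_\lambda$ and each $M_{i+1}$ realises all types over $M_i$, then $M_0\leu\bigcup_{i<\lambda}M_i$. Consequently, for every $M\in\K_\lambda$ and every limit $\delta<\lambda^+$, there is a $(\lambda,\delta)$-limit model over $M$.
\end{fact}

\begin{fact}[{\cite[1.3.6]{SV99}}]\label{samecof}
Any two $(\lambda,\delta)$-limit models over $M$ are isomorphic over $M$. If $\K_\lambda$ has JEP, any two $(\lambda,\delta)$-limit models are isomorphic.
\end{fact}

\subsection{Independence relations}

Let $\K'$ be an abstract class, ordered by $\lek$, with $\Klong\subseteq\K'\subseteq\K_\lambda$. Every model in $\K_\lambda$ has a long extension, so types over models of $\K'$ are the same whether computed in $\K'$ or in $\K_\lambda$. We can therefore phrase the definitions of \cite{Bea25} in terms of types.

\begin{definition}\label{props}
An \emph{independence relation} $\dnf$ on $\K'$ specifies, for $A\lek M$ in $\K'$, which $p\in\gS(M)$ \emph{do not fork over $A$}. It is invariant under isomorphisms. Moreover, if $p$ does not fork over $A$ and $A\lek B\lek M$ in $\K'$, then $p\rest B$ does not fork over $A$ (\emph{monotonicity}) and $p$ does not fork over $B$ (\emph{base monotonicity}).

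In the following properties, all named models are in $\K'$ and $\delta<\lambda^+$ is a limit ordinal.
\begin{enumerate}
\item \emph{Weak extension} (respectively, \emph{weak uniqueness}): if $A\leu B\lek N$ and $p\in\gS(B)$ does not fork over $A$, then at least one (respectively, at most one) extension of $p$ in $\gS(N)$ does not fork over $A$.
\item \emph{$(\geq\kappa)$-local character}: if $\langle M_i:i<\delta\rangle$ is $\leu$-increasing and $\cof(\delta)\geq\kappa$, then each type over $\bigcup_{i<\delta}M_i$ does not fork over some $M_i$.
\item \emph{$\Klong$-universal continuity* in $\K$}, or \emph{universal continuity*} for short: if $\langle M_i:i<\delta\rangle$ is a $\leu$-increasing chain of long models, and the types $p_i\in\gS(M_i)$ are increasing and do not fork over $M_0$, then exactly one type over $\bigcup_{i<\delta}M_i$ extends every $p_i$. Here the union need not be in $\K'$.
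\item \emph{$(\lambda,\theta)$-weak non-forking amalgamation}: suppose $B$ is a $(\lambda,\theta)$-limit model over $A$, and $\gtp(a_l/B,B_l)$ does not fork over $A$ for $l=1,2$. Then there are $N$ and $\K$-embeddings $f_l:B_l\to N$ fixing $B$ such that $\gtp(f_l(a_l)/f_{3-l}[B_{3-l}],N)$ does not fork over $A$ for $l=1,2$.
\end{enumerate}
\end{definition}

\begin{remark}
In \cite{Bea25}, weak extension is also called weak existence. The printed definition of (4) there has the $f_l$ fixing $A$, while the accompanying diagram and the proofs have them fixing $B$. We follow the latter. By Corollary \ref{nosym}, the theorem holds on either reading.
\end{remark}

Each of these properties passes to the restriction of $\dnf$ to $\Klong$; for (4), enlarge $N$ to a long model. So until the end of Section \ref{symsec} we may work under the following assumption.

\begin{hypothesis}\label{hyp}
$\dnf$ is an independence relation on $\Klong$ with weak uniqueness, weak extension, $(\geq\kappa)$-local character, and universal continuity*.
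\end{hypothesis}

\begin{notation}
For long models $A\leu B$, let $\gS_A(B)$ be the set of types over $B$ which do not fork over $A$. If $p\in\gS_A(B)$ and $N$ is a long extension of $B$, then $p^N$ is the unique extension of $p$ to $N$ which does not fork over $A$.
\end{notation}

We regard the base $A$ as part of the data of $p$. By invariance, the operation $p\mapsto p^N$ commutes with isomorphisms.

\begin{lemma}\label{basic}
Let $p\in\gS_A(B)$, and let $B\lek N\lek N'$ be long.
\begin{enumerate}
\item $p^{N'}\rest N=p^N$.
\item Suppose $A'$ is long and $A\lek A'\leu N$. If $q\in\gS(N')$ extends $p^N$ and does not fork over $A'$, then $q=p^{N'}$.
\item Suppose $0<\alpha<\lambda^+$ and $\langle N_i:i<\alpha\rangle$ is a $\leu$-increasing chain of long extensions of $B$, with union $D\lek N$. Then $p^N\rest D$ is the only type over $D$ extending every $p^{N_i}$.
\end{enumerate}
\end{lemma}

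\begin{proof}
(1) holds by monotonicity. In (2), $q$ and $p^{N'}$ agree on $N$ and neither forks over $A'$, so weak uniqueness applies. In (3), $p^N\rest D$ extends every $p^{N_i}$ by (1). Uniqueness is trivial if $\alpha$ is a successor. Otherwise it follows from universal continuity*, since no $p^{N_i}$ forks over $N_0$.
\end{proof}

\section{Main result}\label{mainsec}

\begin{theorem}[\cite{Bea25}]\label{main}
Let $\K$ be an AEC, stable in $\lambda\geq\LS(\K)$ and with AP in $\K_\lambda$. Let $\kappa\leq\theta<\lambda^+$ be regular, and let $\K'$ be an abstract class with $\Klong\subseteq\K'\subseteq\K_\lambda$. Assume $\K'$ carries an independence relation with weak uniqueness, weak extension, $\Klong$-universal continuity* in $\K$, $(\geq\kappa)$-local character, and $(\lambda,\theta)$-weak non-forking amalgamation.

Let $\delta_1,\delta_2<\lambda^+$ be limit ordinals of cofinality at least $\kappa$, and let $N_l$ be a $(\lambda,\delta_l)$-limit model for $l=1,2$. If both are such limits over the same $M\in\K_\lambda$, then $N_1\cong_M N_2$. If $\K_\lambda$ has JEP, then $N_1\cong N_2$ whatever their bases.
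\end{theorem}

In this section we assume Hypothesis \ref{hyp} and $(\lambda,\theta)$-weak non-forking amalgamation.

\subsection{An outline of the proof}

By Fact \ref{samecof}, we need one model which is both a $(\lambda,\delta_1)$-limit and a $(\lambda,\delta_2)$-limit over $M$. It will be the union of an array $\langle M_{i,j}\rangle$. Let $C_i=\bigcup_jM_{i,j}$ be the union of column $i$. In view of Fact \ref{exist}, we want $C_{i+\lambda}$ to realise every type over $C_i$, and similarly for the rows.

By local character, a type over $C_i$ is the non-forking extension of a type $p$ over some $M_{i,j}$. So we meet $p$ during the construction. We realise it in a column reserved in advance between $i$ and $i+\lambda$, and keep that realisation independent as $j$ grows.

\subsection{Building the array}

Pairs of ordinals are ordered coordinatewise, and $u<v$ means that $u\leq v$ and $u\neq v$.

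\begin{proposition}\label{array}
Let $M\in\K_\lambda$, and let $\gamma_1,\gamma_2<\lambda^+$ be non-zero ordinals of the form $\lambda\cdot\xi$. There are long models $A_u\lek M_u$ for $u\in\gamma_1\times\gamma_2$ such that:
\begin{enumerate}
\item $M\lek A_{0,0}$, each $M_u$ is a $(\lambda,\theta)$-limit model over $A_u$, and $M_u\lek A_v$ whenever $u<v$.
\item For all $u=(i_0,j_0)$ and $p\in\gS_{A_u}(M_u)$, there are $k\in[i_0,i_0+\lambda)$ and $a\in M_{k+1,j_0}$ such that $a$ realises $p^{M_{k,j}}$ for all $j\in[j_0,\gamma_2)$.
\item For all $u=(i_0,j_0)$ and $q\in\gS_{A_u}(M_u)$, there are $m\in[j_0,j_0+\lambda)$ and $b\in M_{i_0,m+1}$ such that $b$ realises $q^{M_{i,m}}$ for all $i\in[i_0,\gamma_1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $u=(i_0,j_0)$, fix pairwise disjoint sets $S_u\subseteq[i_0,i_0+\lambda)$ of size $\lambda$. To find them, split each block $[\lambda\cdot\xi,\lambda\cdot\xi+\lambda)$ of $\gamma_1$ into $\lambda$ sets of size $\lambda$, one for each $u$ with $i_0$ in the block. Then remove from that set its fewer than $\lambda$ points below $i_0$. Likewise fix pairwise disjoint sets $T_u\subseteq[j_0,j_0+\lambda)$ of size $\lambda$.

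We build the $M_u$ as a commuting system of $\K$-embeddings $M_u\to M_v$ for $u\leq v$. When working in $M_v$, we identify earlier models and elements with their images. As soon as $M_u$ is defined, we use stability to write
\[
\gS_{A_u}(M_u)=\{p_k:k\in S_u\}=\{q_m:m\in T_u\},
\]
discarding any surplus indices from $S_u$ and $T_u$. Besides (1), we arrange the following for each $u=(i_0,j_0)$.
\begin{itemize}
\item[(a)] For $k\in S_u$, there is $a_k\in M_{k+1,j_0}$ with $\gtp(a_k/M_{k,j},M_{k+1,j})=p_k^{M_{k,j}}$ for all $j\geq j_0$.
\item[(b)] For $m\in T_u$, there is $b_m\in M_{i_0,m+1}$ with $\gtp(b_m/M_{i,m},M_{i,m+1})=q_m^{M_{i,m}}$ for all $i\geq i_0$.
\end{itemize}
Note that (1) gives $M_u\leu M_v$ whenever $u<v$.

\smallskip
\textbf{This is possible:} We treat the positions $v=(i,j)$ in lexicographic order. At $v$ we must meet the instances of (a) and (b) whose ambient model is $M_v$. We first find $N\in\K_\lambda$ with compatible embeddings of all the $M_u$ for $u<v$.

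If $v=(0,0)$, let $N=M$. If exactly one coordinate of $v$ is $0$, the models below $v$ form a chain, and we let $N$ be its colimit. Otherwise, put
\[
D=\varinjlim_{i'<i,\ j'<j}M_{i',j'},\qquad
X=\varinjlim_{j'<j}M_{i,j'},\qquad
Y=\varinjlim_{i'<i}M_{i',j}.
\]
These models are in $\K_\lambda$. As $D$ embeds canonically in the other two, we may assume $D\lek X$ and $D\lek Y$. For $(i',j')<v$, the model $M_{i',j'}$ maps into $X$ if $j'<j$, and into $Y$ if $i'<i$. If both hold, both maps factor through $D$. Hence any amalgam $N$ of $X$ and $Y$ over $D$ receives compatible embeddings of all the models below $v$:
\[
\begin{tikzcd}
Y \arrow[r,dashed] & N \arrow[r,dashed] & A_v \arrow[rr,dashed,"{(\lambda,\theta)\text{-limit}}"] & & M_v\\
D \arrow[u] \arrow[r] & X \arrow[u,dashed] & & &
\end{tikzcd}
\]

Call $a_k$ \emph{active} if $i=k+1$ and $k\in S_{(i_0,j_0)}$ with $j_0<j$. In that case $a_k\in X$ and $Y=M_{k,j}$, and we need $a_k$ to realise $p_k^Y$ in $N$. Symmetrically, call $b_m$ \emph{active} if $j=m+1$ and $m\in T_{(i_0,j_0)}$ with $i_0<i$. In that case $b_m\in Y$ and $X=M_{i,m}$, and we need $b_m$ to realise $q_m^X$ in $N$. These are the only requirements at $v$ on elements already chosen, and none arises if a coordinate of $v$ is $0$. At most one element of each kind is active, so there are three cases.

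\emph{Case 1: nothing is active.} Take any amalgam in $\K_\lambda$.

\emph{Case 2: one element is active}, say $a_k$. Then $D$ is the union of the $\leu$-increasing chain $\langle M_{k,j'}:j_0\leq j'<j\rangle$. By the earlier instances of (a) and Lemma \ref{basic}(3),
\[
\gtp(a_k/D,X)=p_k^Y\rest D.
\]
Write $p_k^Y=\gtp(a/Y,Y')$ with $Y'\in\K_\lambda$. By the displayed equality, some amalgam $N$ of $X$ and $Y'$ over $D$ identifies $a_k$ with $a$, as needed.

\emph{Case 3: $a_k$ and $b_m$ are both active.} Then $D=M_{k,m}$, $X=M_{k+1,m}$ and $Y=M_{k,m+1}$. By the earlier instances of (a) and (b),
\[
\gtp(a_k/D,X)=p_k^D\quad\text{and}\quad\gtp(b_m/D,Y)=q_m^D.
\]
The types $p_k$ and $q_m$ were listed at positions $\leq(k,m)$, so their bases lie in $A_{k,m}$. Hence neither displayed type forks over $A_{k,m}$. Since $D$ is a $(\lambda,\theta)$-limit model over $A_{k,m}$, weak non-forking amalgamation gives an amalgam $N$ over $D$ in which $\gtp(a_k/Y)$ and $\gtp(b_m/X)$ do not fork over $A_{k,m}$. By Lemma \ref{basic}(2), these types are $p_k^Y$ and $q_m^X$.

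Having found $N$, let $A_v$ be a long extension of $N$, and let $M_v$ be a $(\lambda,\theta)$-limit model over $A_v$. It remains to choose the elements which first appear at $v$. If $i=k+1$ and $k\in S_{(i_0,j)}$ for some $i_0$, let $a_k\in M_v$ realise $p_k^{M_{k,j}}$. This can be done because $M_{k,j}\leu M_v$. If $j=m+1$ and $m\in T_{(i,j_0)}$ for some $j_0$, choose $b_m\in M_v$ realising $q_m^{M_{i,m}}$ in the same way.

\smallskip
\textbf{This is enough:} Take the colimit of the whole system, arranged to extend $M$, and replace each model by its image there. The embeddings become inclusions, and (a) and (b) give (2) and (3).
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Given $M\in\K_\lambda$, apply Proposition \ref{array} with $\gamma_l=\lambda\cdot\lambda\cdot\delta_l$. Let $N^*=\bigcup_uM_u$, and let $C_i=\bigcup_{j<\gamma_2}M_{i,j}$ for $i<\gamma_1$. The $C_i$ form an increasing chain with union $N^*$. Each is long, since $\cof(\gamma_2)=\cof(\delta_2)\geq\kappa$.

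We claim that $C_{i+\lambda}$ realises every $r\in\gS(C_i)$. By local character, $r$ does not fork over some $M_{i,j}$. Put $u=(i,j+1)$ and $p=r\rest M_u$. Then $r$ does not fork over $A_u$, so $p\in\gS_{A_u}(M_u)$ and $r=p^{C_i}$. Take $k\in[i,i+\lambda)$ and $a\in C_{k+1}\lek C_{i+\lambda}$ as in Proposition \ref{array}(2). By Lemma \ref{basic}(1), $a$ realises $p^{M_{i,j'}}$ for all $j'>j$. By Lemma \ref{basic}(3), it realises $r$, which proves the claim.

Applying Fact \ref{exist} to $\langle C_{i+\lambda\cdot\xi}:\xi<\lambda\rangle$, we get $C_i\leu C_{i+\lambda\cdot\lambda}$ for all $i<\gamma_1$. Thus $\langle C_{\lambda\cdot\lambda\cdot\alpha}:\alpha<\delta_1\rangle$ shows that $N^*$ is a $(\lambda,\delta_1)$-limit model over $C_0$, and hence over $M$. The same argument for the rows, using Proposition \ref{array}(3), shows that $N^*$ is a $(\lambda,\delta_2)$-limit model over $M$. Both conclusions now follow from Fact \ref{samecof}, by comparing $N_1$ and $N_2$ with $N^*$.
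\end{proof}

\section{On symmetry}\label{symsec}

Weak non-forking amalgamation is a form of symmetry, and we used it only in Case 3 above. In this section we derive it from Hypothesis \ref{hyp} alone.

The first step is familiar: a failure of symmetry gives an order property. This is Shelah's first order argument, adapted to AECs in \cite[Theorem 5.14]{BGKV16} and \cite{VV17}. Those papers rule out the order property by assumptions that reach beyond $\K_\lambda$. Proposition \ref{noorder} shows that local character already rules out an order of length $\lambda^+$.

\begin{lemma}\label{product}
Let $p\in\gS_A(B)$, let $L$ be a long extension of $B$, let $b\in L$, and let $a$ realise $p^L$. Then $\gtp(ab/B)$ depends only on $p$ and $\gtp(b/B,L)$.
\end{lemma}

\begin{proof}
Let $L',b',a'$ be another such triple, with $\gtp(b'/B,L')=\gtp(b/B,L)$. After moving it by an isomorphism over $B$, we may assume that $b=b'$ and that $L$ and $L'$ have a common long extension $L''$. A realisation $a''$ of $p^{L''}$ has the type of $a$ over $L$ and the type of $a'$ over $L'$. Hence $\gtp(ab/B)=\gtp(a''b/B)=\gtp(a'b/B)$.
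\end{proof}

\begin{definition}
$N$ is a \emph{$(\lambda,\lambda^+)$-limit model} if it is the union of a continuous $\leu$-increasing chain $\langle N^\alpha:\alpha<\lambda^+\rangle$ in $\K_\lambda$, with $N^\alpha$ long for every non-limit $\alpha$. We call such a chain a \emph{resolution} of $N$.
\end{definition}

By Fact \ref{exist}, every model in $\K_\lambda$ has such an extension $N$. Any subset of $N$ of size at most $\lambda$ lies in some $N^\alpha$, and by dropping an initial segment of the resolution we may assume that it lies in $N^0$. We will use the following homogeneity property.
\begin{itemize}
\item[$(*)$] If $L\lek L'$ are in $\K_\lambda$, every $\K$-embedding $f:L\to N$ extends to $L'$. If also $d\in L'$ and $c\in N$ realises $f(\gtp(d/L,L'))$, the extension can be chosen to send $d$ to $c$.
\end{itemize}
To see this, take $N^\alpha$ containing $f[L]$ and $c$. Amalgamate $L'$ with $N^\alpha$ along $f$, identifying $d$ with $c$, and embed the amalgam in $N^{\alpha+1}$ over $N^\alpha$. Applying $(*)$ along a continuous chain of submodels of size $\lambda$ shows that every model of size $\lambda^+$ also extends to a $(\lambda,\lambda^+)$-limit model.

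The next lemma is the usual construction of a type over a model of size $\lambda^+$, as for good frames in \cite[Chapter II]{She09}.

\begin{lemma}\label{realise}
Let $N$ be a $(\lambda,\lambda^+)$-limit model, $B\lek N$, and $p\in\gS_A(B)$. Some $(\lambda,\lambda^+)$-limit model extending $N$ has an element which realises $p^L$ for every long $L$ with $B\lek L\lek N$.
\end{lemma}

\begin{proof}
Take a resolution with $B\lek N^0$, and put $p_\alpha=p^{N^{\alpha+1}}\rest N^\alpha$. By Lemma \ref{basic}, these types are increasing, and for limit $\alpha$ the type $p_\alpha$ is the only one over $N^\alpha$ extending all the earlier ones.

Fix $c\in N$ realising $p_0$. We build an increasing continuous chain of $\K$-embeddings $f_\alpha:N^\alpha\to N$ such that $c$ realises $f_\alpha(p_\alpha)$. Let $f_0$ be the inclusion. Given $f_\alpha$, write $p_{\alpha+1}=\gtp(d/N^{\alpha+1},L')$ with $L'\in\K_\lambda$. Use $(*)$ to extend $f_\alpha$ to $L'$ with $d\mapsto c$, and restrict to $N^{\alpha+1}$. At a limit $\alpha$ take the union. The pullback of $\gtp(c/f_\alpha[N^\alpha])$ along $f_\alpha$ then extends all the earlier types, so it is $p_\alpha$.

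Finally, extend $\bigcup_\alpha f_\alpha:N\to N$ to an isomorphism $h:N'\to N$ with $N\lek N'$. Then $N'$ and $h^{-1}(c)$ are as required.
\end{proof}

The use of Fodor's lemma below follows Shelah's extraction of indiscernibles in stable theories \cite[\S I.2]{She90}.

\begin{proposition}\label{noorder}
Let $N_0$ be a $(\lambda,\lambda^+)$-limit model, let $B\lek N_0$ be long, and let $a_\alpha,b_\alpha\in N_0$ for $\alpha<\lambda^+$. Suppose that $\gtp(a_\alpha b_\beta/B)$ is $r$ whenever $\alpha<\beta$, and is $s$ whenever $\alpha>\beta$. Then $r=s$.
\end{proposition}

\begin{proof}
We build an increasing chain $\langle N_j:j<\kappa\rangle$ of $(\lambda,\lambda^+)$-limit models, a $\leu$-increasing chain of long models $L_j\lek N_j$ with $L_0=B$, elements $c_j$, and ordinals $\beta_j<\lambda^+$, such that for all $j<\kappa$:
\begin{enumerate}
\item $c_j$ and $b_{\beta_j}$ lie in $L_{j+1}$ and have the same type over $L_j$;
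\item $\gtp(a_\alpha c_j/B)=r$ for every $\alpha<\lambda^+$.
\end{enumerate}

\textbf{This is possible:} At a limit $j$, let $N_j$ be a $(\lambda,\lambda^+)$-limit model extending $\bigcup_{i<j}N_i$, and let $L_j\lek N_j$ be long and universal over $\bigcup_{i<j}L_i$.

Given $N_j$ and $L_j$, take a resolution $\langle N^\beta:\beta<\lambda^+\rangle$ of $N_j$ with $L_j\lek N^0$. If $\cof(\beta)=\kappa$, then $N^\beta$ is long, and by local character $\gtp(b_\beta/N^\beta)$ does not fork over $N^\xi$ for some successor $\xi<\beta$. By Fodor's lemma, a single $\xi$ works for $\lambda^+$ many such $\beta$. By stability, there is an unbounded set $E$ of these $\beta$ on which $\gtp(b_\beta/N^{\xi+1})$ has a constant value $t\in\gS_{N^\xi}(N^{\xi+1})$. So $b_\beta$ realises $t^{N^\beta}$ for all $\beta\in E$. Lemma \ref{realise}, applied to $t$, gives $N_{j+1}$ and $c_j\in N_{j+1}$ with
\[
\gtp(c_j/N^\beta)=\gtp(b_\beta/N^\beta)\quad\text{for all }\beta\in E.
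\]
For any $\alpha$ there is $\beta\in E$ with $\beta>\alpha$ and $a_\alpha\in N^\beta$, and this gives (2). For (1), take any $\beta_j\in E$, and any long $L_{j+1}\lek N_{j+1}$ which is universal over $L_j$ and contains $c_j$ and $b_{\beta_j}$.

\smallskip
\textbf{This is enough:} Work in $\bigcup_{j<\kappa}N_j$. As $\kappa\leq\lambda$, there is $\alpha<\lambda^+$ above all the $\beta_j$. By local character, $\gtp(a_\alpha/\bigcup_{j<\kappa}L_j)$ does not fork over some $L_j$. So $a_\alpha$ realises $p^{L_{j+2}}$, where $p=\gtp(a_\alpha/L_{j+1})\in\gS_{L_j}(L_{j+1})$. By (1) and Lemma \ref{product}, the pairs $a_\alpha c_{j+1}$ and $a_\alpha b_{\beta_{j+1}}$ have the same type over $L_{j+1}$, and hence over $B$. The first has type $r$ over $B$ by (2), and the second has type $s$ since $\alpha>\beta_{j+1}$.
\end{proof}

\begin{theorem}\label{nfap}
Hypothesis \ref{hyp} implies that $\dnf$ has $(\lambda,\theta)$-weak non-forking amalgamation for every regular $\theta\in[\kappa,\lambda^+)$.
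\end{theorem}

\begin{proof}
Let $A\leu B\lek B_1,B_2$ be long, and suppose that $p=\gtp(a/B,B_1)$ and $q=\gtp(b/B,B_2)$ lie in $\gS_A(B)$. Realise $q^{B_1}$ by $b'$ in a long extension $B_1'$ of $B_1$, and realise $p^{B_2}$ by $a'$ in a long extension $B_2'$ of $B_2$. Put
\[
r=\gtp(ab'/B,B_1'),\qquad s=\gtp(a'b/B,B_2').
\]
Take a $(\lambda,\lambda^+)$-limit model with a resolution $\langle N^\alpha:\alpha<\lambda^+\rangle$ such that $B\lek N^0$. Choose $a_\alpha,b_\alpha\in N^{\alpha+2}$ realising $p^{N^{\alpha+1}}$ and $q^{N^{\alpha+1}}$ respectively. By Lemma \ref{product}, $\gtp(a_\alpha b_\beta/B)$ is $r$ for $\alpha<\beta$ and $s$ for $\alpha>\beta$. So $r=s$ by Proposition \ref{noorder}.

Hence there are a long $N$ and $\K$-embeddings $f_l:B_l'\to N$ fixing $B$, with $f_1(a)=f_2(a')$ and $f_1(b')=f_2(b)$. Then
\[
\gtp(f_1(a)/f_2[B_2],N)=f_2(p^{B_2})\quad\text{and}\quad\gtp(f_2(b)/f_1[B_1],N)=f_1(q^{B_1}),
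\]
and neither type forks over $A$.
\end{proof}

\begin{corollary}\label{nosym}
Theorem \ref{main} remains true without the assumption of weak non-forking amalgamation.
\end{corollary}

\begin{proof}
Restrict the relation to $\Klong$, and apply Theorems \ref{nfap} and \ref{main} with $\theta=\kappa$.
\end{proof}

\section{Applications}\label{appsec}

Uniqueness and extension imply their weak forms, so Corollary \ref{nosym} gives \cite[Theorem 3.1]{BM25} without its non-forking amalgamation hypothesis. We now turn to splitting, keeping our standing assumptions of $\lambda$-stability and AP in $\K_\lambda$.

For $A\lek M$ in $\K_\lambda$, a type $p\in\gS(M)$ \emph{does not $\lambda$-split over $A$} if $f(p\rest M_1)=p\rest M_2$ whenever $A\lek M_1,M_2\lek M$ and $f:M_1\cong_A M_2$. This is an independence relation on $\K_\lambda$ with weak extension and weak uniqueness \cite[\S I.4]{Van06}. It has \emph{universal continuity} if, for every limit $\delta<\lambda^+$ and $\leu$-increasing $\langle M_i:i<\delta\rangle$, a type over $\bigcup_{i<\delta}M_i$ does not $\lambda$-split over $M_0$ provided none of its restrictions to the $M_i$ does.

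Our first corollary is \cite[Theorem 1.2]{BV} with symmetry removed.

\begin{corollary}\label{split}
Suppose $\lambda$-non-splitting has universal continuity and $(\geq\kappa)$-local character. Then any two $(\lambda,\geq\kappa)$-limit models over $M$ are isomorphic over $M$. If $\K_\lambda$ has JEP, any two $(\lambda,\geq\kappa)$-limit models are isomorphic.
\end{corollary}

\begin{proof}
By Corollary \ref{nosym}, it suffices to check universal continuity*. Given $M_i$ and $p_i$ as in Definition \ref{props}(3), let $q$ be the extension of $p_1$ to $\bigcup_iM_i$ which does not $\lambda$-split over $M_0$. By weak uniqueness, $q$ extends every $p_i$. Any common extension of the $p_i$ does not $\lambda$-split over $M_0$, by universal continuity, and so equals $q$.
\end{proof}

The hypotheses of the next corollary hold in every $\lambda$-superstable AEC. According to \cite[\S 1.2]{VV17}, uniqueness of limit models in such classes was claimed in an early version of \cite{GVV16}, but the proof contained an error. VanDieren established it assuming $\lambda$-symmetry \cite{Van16}.

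\begin{corollary}
Suppose $\lambda$-non-splitting has $(\geq\aleph_0)$-local character. Then any two limit models over $M\in\K_\lambda$ are isomorphic over $M$. If $\K_\lambda$ has JEP, any two limit models in $\K_\lambda$ are isomorphic.
\end{corollary}

\begin{proof}
Take $\kappa=\aleph_0$. Again only universal continuity* needs checking, and a common extension of the $p_i$ exists as in Corollary \ref{split}. Given two common extensions, local character and base monotonicity give an $i$ such that neither $\lambda$-splits over $M_i$. They agree on $M_{i+1}$, so they are equal by weak uniqueness.
\end{proof}

\end{document}
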